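\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\dm}[1]{\langle#1\rangle}
\newcommand{\GLP}{\mathbf{GLP}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Ol}{\mathcal{O}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\up}{{\uparrow}}

\begin{document}
\title{On the exponent of the closed fragments of Japaridze's provability logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the variable-free fragment of the provability logic $\GLP$ with modalities $\dm0,\ldots,\dm{n-1}$. It is known to be decidable in time $\Ol(m^{n+3})$ on formulas of length $m$. We prove that for $n\ge2$ it is decidable in time $\Ol(m^{n-1}(\log m)^{4-n})$, and that it lies in $\textsc{NC}$. The exponent $n-1$ is optimal unless satisfiability of arbitrary Boolean formulas admits an exponential speed-up over exhaustive search. We derive Pakhomov's conjecture that no single exponent serves all $n$ from the assumption that $\textsc{W}[1]$ is not contained in nonuniform $\textsc{FPT}$. We also prove his conjecture on positive fragments.
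\end{abstract}

\section{Introduction}
The study of the complexity of modal logics goes back to R.~Ladner \cite{Lad77}. The G\"odel--L\"ob logic $\GL$ is $\textsc{PSPACE}$-complete already with one variable \cite{ChagRyb02,Svej03}, while its closed fragment is in $\textsc{PTIME}$ \cite{ChagRyb02}. I.~Shapirovsky \cite{Shap08} placed $\GLP$ in $\textsc{PSPACE}$, and E.~Dashkov \cite{Dash12} placed its strictly positive fragment in $\textsc{PTIME}$.

F.~Pakhomov \cite{Pak14} proved that the closed fragment of $\GLP$ is $\textsc{PSPACE}$-complete. He decided its part with $n$ modalities in time $\Ol(m^{n+3})$ and remarked, without proof, that $\Ol(m^{n+2})$ is attainable. We know of no later improvement. He conjectured that the exponent must grow with $n$, and that the positive fragments of $\GLP$ are $\textsc{PSPACE}$-complete.

We lower the exponent to $n-1$ (Theorem~\ref{time}) and replace $\textsc{PTIME}$ by $\textsc{NC}$ (Theorem~\ref{nc}). A reduction shows that $n-1$ is the right exponent and yields the first conjecture (Theorem~\ref{lower} and Corollary~\ref{conj}). These two conclusions are conditional. Some assumption is to be expected, since the conjecture implies $\textsc{PTIME}\ne\textsc{PSPACE}$ \cite{Pak14}. The second conjecture is proved outright (Theorem~\ref{positive}).

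Several tools are borrowed. The function $\mu$ below corresponds to Pakhomov's procedure \texttt{Inf}, and our reduction refines his simulation of quantifiers by modalities. Balanced decompositions of formulas go back to R.~Brent \cite{Bre74} and were applied to temporal formulas on linear orders in \cite{KF12,BO14}. Heavy paths come from \cite{ST83}. Lower bounds obtained by splitting Boolean variables into blocks go back to R.~Williams \cite{Wil05}, and A.~Abboud et al.\ \cite{AHVW16} based them on the satisfiability of general formulas.

\section{The Logic $\GLP$}
Formulas are built from variables, $\top,\bot,\lnot,\land,\lor,\to$ and modalities $\dm k$, $k\in\N$. We write $[k]$ for $\lnot\dm k\lnot$. Japaridze's logic $\GLP$ \cite{Jap86} is the least normal polymodal logic containing, for all $k<l$,
$$[k]([k]A\to A)\to[k]A,\qquad \dm lA\to\dm kA,\qquad \dm kA\to[l]\dm kA.$$
See \cite{Bek05} for its arithmetical meaning. As in \cite{Pak14}, $L^n_0$ is the set of variable-free formulas with modalities below $n$, and $\GLP^n_0$ is the set of provable ones. The length $|\varphi|$ is the number of nodes of the parse tree. Time is measured on the unit-cost RAM of \cite{CookRec73}. Constants in $\Ol(\cdot)$ may depend on $n$, and $\log m$ means $\log_2(m+1)$.

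All ordinals are below $\varepsilon_0$. We put $\omega_0=1$ and $\omega_{n+1}=\omega^{\omega_n}$. For $\alpha=\omega^{\beta_1}+\ldots+\omega^{\beta_k}$ in Cantor normal form, let
$$\ell(\alpha)=\beta_k,\qquad \|\alpha\|=k+\|\beta_1\|+\ldots+\|\beta_k\|,$$
with $\ell(0)=\|0\|=0$. We store $\alpha$ as the binary word $c(\alpha)=1c(\beta_1)0\ldots1c(\beta_k)0$ of length $2\|\alpha\|$. Ordinals are then compared lexicographically, and $\alpha+\omega^\gamma$ is found in linear time. The symbols $-1$ and $\infty$ lie below and above all ordinals. We put $-1+\omega^0=0$, and $-1+\omega^\gamma=\omega^\gamma$ for $\gamma>0$.

\emph{Ignatiev's model} consists of the set $U$ of sequences $\vec\alpha=(\alpha_0,\alpha_1,\ldots)$ with $\alpha_{i+1}\le\ell(\alpha_i)$ for all $i$. The modality $\dm k$ is interpreted by the relation $R_k$, where $\vec\alpha R_k\vec\beta$ iff $\beta_k<\alpha_k$ and $\beta_i=\alpha_i$ for all $i<k$.

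\begin{fact}[\cite{Ign93,BJV05}]\label{ign}
A variable-free formula is provable in $\GLP$ iff it is true at every point of $U$.
\end{fact}

For a variable-free $\varphi$ put
$$\mu(\varphi)=\min\{\alpha_0\mid\vec\alpha\Vdash\varphi\},\qquad\text{where }\min\emptyset=\infty.$$
Thus $\GLP\vdash\varphi$ iff $\mu(\lnot\varphi)=\infty$, and our algorithms will compute $\mu$. Let $\varphi^+$ be $\varphi$ with every modal index raised by one. We have
\begin{equation}\label{basic}
\vec\alpha\Vdash\dm0\varphi\iff\alpha_0>\mu(\varphi),\qquad\quad
\vec\alpha\Vdash\varphi^+\iff(\alpha_1,\alpha_2,\ldots)\Vdash\varphi.
\end{equation}
The first equivalence is the definition of $R_0$. The second follows by induction on $\varphi$, because the $R_{k+1}$-successors of $\vec\alpha$ are exactly the $R_k$-successors of $(\alpha_1,\alpha_2,\ldots)$ with $\alpha_0$ put in front.

The \emph{children} of a formula $\chi$ are the arguments of those occurrences of $\dm0$ that are not in the scope of another $\dm0$. They are counted as occurrences. To obtain the \emph{body} of $\chi$, replace $\dm0\psi$ by a fresh letter for every child $\psi$, and lower all remaining modal indices by one.

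The \emph{principal} subformulas of $\varphi$ are $\varphi$ and all arguments of $\dm0$ in it. They form a tree under the child relation, and the lengths of their bodies add up to $|\varphi|$. We call one longest child of each formula \emph{heavy} and the others \emph{light}. A light child is at most half as long as its parent. So every node of $\varphi$ lies in at most $\log|\varphi|$ light children.

\begin{lemma}\label{rec}
Let $\psi_1,\ldots,\psi_r$ be the children of $\chi$ with $\mu(\psi_i)\ne\infty$, numbered so that the ordinals $\mu_i=\mu(\psi_i)$ do not decrease. Put $\mu_0=-1$ and $\mu_{r+1}=\infty$. For $0\le j\le r$, let $\theta_j$ be the body of $\chi$ with $\top$ for the letters of $\psi_1,\ldots,\psi_j$ and $\bot$ for all other letters. Let $\gamma_j=\mu(\theta_j)$. Call $j$ \emph{good} if $\gamma_j\neq\infty$ and $\mu_j+\omega^{\gamma_j}\le\mu_{j+1}$. Then
$$\mu(\chi)=\mu_j+\omega^{\gamma_j}\quad\text{for the least good }j,$$
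and $\mu(\chi)=\infty$ if no $j$ is good.
\end{lemma}
\begin{proof}
Suppose $\mu_j<\alpha_0\le\mu_{j+1}$. The relations $R_k$ with $k\ge1$ preserve $\alpha_0$. Hence, by (\ref{basic}), $\vec\alpha\Vdash\chi$ iff $(\alpha_1,\alpha_2,\ldots)\Vdash\theta_j$. For a fixed $\alpha_0$, these tails range over all points with first coordinate at most $\ell(\alpha_0)$. So $\chi$ holds at some point with first coordinate $\alpha_0$ iff $\ell(\alpha_0)\ge\gamma_j$. The least $\alpha_0>\mu_j$ with $\ell(\alpha_0)\ge\gamma_j$ is $\mu_j+\omega^{\gamma_j}$, and it belongs to the interval under consideration iff $j$ is good.
\end{proof}

\begin{lemma}\label{size}
If $\chi\in L^n_0$ and $\mu(\chi)\ne\infty$, then $\mu(\chi)<\omega_n$ and $\|\mu(\chi)\|\le n|\chi|$.
\end{lemma}
\begin{proof}
Let $w(\chi)$ be the sum of $k+1$ over all occurrences of modalities $\dm k$ in $\chi$. We prove $\mu(\chi)<\omega_n$ and $\|\mu(\chi)\|\le w(\chi)$ by induction on $w(\chi)$, for all $n$ at once. If $w(\chi)=0$, then $\mu(\chi)=0$. Otherwise take the least good $j$. We have $1+w(\theta_j)\le w(\chi)$, and $w(\psi_j)+1+w(\theta_j)\le w(\chi)$ if $j\ge1$. The norm bound follows from $\|\beta+\omega^\gamma\|\le\|\beta\|+1+\|\gamma\|$. Finally, $\theta_j\in L^{n-1}_0$ gives $\omega^{\gamma_j}<\omega_n$, and $\omega_n$ is closed under addition.
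\end{proof}

\section{Fragments $\GLP^n_0$: running time}
\begin{theorem}\label{time}
For every $n\ge2$, the language $\GLP^n_0$ is decidable in time $$\Ol(m^{n-1}(\log m)^{4-n}),$$ where $m$ is the length of the input formula.
\end{theorem}

The plan is as follows. By Lemma~\ref{rec}, each additional modality costs a factor of at most about $m$. So the main task is to handle two modalities in nearly linear time. In that case the numbers $\gamma_j$ belong to unimodal formulas which differ from one another in one leaf at a time. Moreover, $\gamma_j$ matters only if it is at most the leading exponent of $\mu_{j+1}$. The next lemma exploits both facts.

\begin{lemma}\label{batch}
Let $\theta$ be a formula of length $b$ with $\dm0$ as its only modality and with letters $q_1,\ldots,q_r$, each occurring once. Let $\theta_j$ be $\theta$ with $\top$ for $q_1,\ldots,q_j$ and $\bot$ for the other letters. Let $1\le D_0\le\ldots\le D_{r-1}$ be integers, and let $D_r=\infty$. Then all values $\min(\mu(\theta_j),D_j)$, $0\le j\le r$, can be found in time
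$$\Ol\Bigl(\bigl(b+\sum_{j<r}\min(b,D_j)\bigr)\log b\Bigr).$$
\end{lemma}
\begin{proof}
By (\ref{basic}) and Lemma~\ref{size}, we may evaluate formulas of $L^1_0$ as subsets of $\N$. Here $\dm0$ acts as $X\mapsto\up\min X$, where $\up t=\{x\in\N\mid x>t\}$ for $t\in\N\cup\{\infty\}$.

\emph{Pieces.} A \emph{piece} is a subformula of $\theta$, possibly with one of its own subformulas replaced by a hole. Its size is the number of its nodes other than the hole. Given a piece of size $s\ge1$, take the lowest node $u$ whose subtree has more than $s/2$ nodes. If the piece has a hole, choose $u$ among the ancestors of the hole only.

Removing $u$ leaves at most three \emph{parts}: the piece above $u$, which has a hole at $u$, and the pieces below $u$. Every part has size at most $s/2$, except possibly a hole-free part of a piece with a hole. Such a part is halved at the next step. Starting from $\theta$ and splitting repeatedly, we therefore get a tree of pieces of depth $\Ol(\log b)$. Pieces of equal depth are disjoint. So the tree is built in time $\Ol(b\log b)$, and every node of $\theta$ lies in $\Ol(\log b)$ pieces.

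\emph{Descriptions.} Fix the values of the letters. The \emph{description} of a hole-free piece is its truth set. A piece with a hole defines a map on subsets of $\N$, which we describe as follows.

Call the maps $[A,B]\colon X\mapsto(A\cap X)\cup(B\setminus X)$ \emph{pointwise}. They are closed under composition, which is computed bit by bit. Each Boolean connective above the hole, together with its other argument if it has one, acts as a pointwise map. So the piece acts as
$$\pi_p\circ\dm0\circ\pi_{p-1}\circ\ldots\circ\dm0\circ\pi_0$$
with pointwise $\pi_i$. For $\pi=[A,B]$ and $t\in\N\cup\{\infty\}$ put
\begin{equation}\label{g}
g_\pi(t)=\min\pi(\up t)=\min\bigl(\{x\in B\mid x\le t\}\cup\{x\in A\mid x>t\}\bigr).
\end{equation}
If $p=0$, the description is $\pi_0$. If $p\ge1$, it is the triple $(\pi_0,f,\pi_p)$, where $f=g_{\pi_{p-1}}\circ\ldots\circ g_{\pi_1}$. In the latter case the piece acts as $X\mapsto\pi_p(\up f(\min\pi_0(X)))$.

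Putting a piece described by $(\pi,f,\rho)$ into the hole of a piece described by $(\pi',f',\rho')$ gives the description
$$(\pi,\ f'\circ g_{\pi'\circ\rho}\circ f,\ \rho').$$
The other ways of combining pieces only require composing pointwise maps or applying a description to a set.

\emph{Tables.} For an integer $D\ge1$, the \emph{$D$-table} of a piece consists of the sets of its description restricted to $[0,D)$ and, if $f$ is present, the function $f_D(t)=\min(f(t),D)$ on $\{0,\ldots,D\}$. We claim:
\begin{itemize}
\item[(a)] the $D$-table of a piece can be found in time $\Ol(D)$ from the $D$-tables of its parts, or from its own $D'$-table for any $D'\ge D$;
\item[(b)] for a piece of size $s$ and any $D$, the $D$-table can be found in time $\Ol(D)$ from the $(2s+2)$-table.
\end{itemize}
By (\ref{g}), the value $\min(g_\pi(t),D)$ depends only on $\min(t,D)$ and on the restrictions of $A,B$ to $[0,D)$. Hence $\min(f(t),D)=f_D(\min(t,D))$ for all $t$, and truncation at $D$ commutes with all the operations above. The truncation of $g_\pi$ is found by a scan of $A$ and $B$. This proves (a).

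For (b), note that a formula of modal depth at most $s$ has the same truth value at all $x\ge s$. So all sets involved in the piece are constant on $[s,\infty)$. By (\ref{g}), on $[s,\infty]$ each $g_{\pi_i}$ is either constant or equal to $t\mapsto t+1$. Hence on $[s,\infty]$ the function $f$ is either constant or of the form $t\mapsto t+c$, and it is determined there by $f(s)$ and $f(s+1)$.

Further, a finite value $g_{\pi_i}(t)$ is at most $\max(t+1,s)$ for finite $t$, and at most $s$ for $t=\infty$. Since $p\le s$, the finite values of $f$ on $[0,s+1]$ are at most $2s+1$. So the $(2s+2)$-table determines the whole description, and each entry can be read off in constant time. This proves (b).

\emph{The algorithm.} We pass through stages $j=0,\ldots,r$, in which the letters have their values from $\theta_j$. For a piece $E$ of size $s$, let $e=e(E,j)$ be the least $i\ge j$ such that $q_{i+1}$ occurs in $E$, and let $e=r$ if there is no such $i$. To find $e$ we prepare the ordered lists of letters of all pieces, in time $\Ol(b\log b)$.

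At stage $j$ we keep the $\min(D_e,2s+2)$-table of $E$. By (a) and (b), it gives the $D$-table for every $D\le D_e$ in time $\Ol(D)$. If $E'$ is a part of $E$, then $e(E',j)\ge e(E,j)$. Since the $D_i$ do not decrease, the table kept for $E$ can be computed from those kept for its parts in time $\Ol(\min(D_e,2s+2))$.

At stage $0$ we compute all tables from the bottom up. At stage $j\ge1$ we recompute, from the bottom up, only those of the pieces containing $q_j$. For the other pieces neither the description nor $e$ changes.

A computation with $e<r$ costs $\Ol(\min(b,D_e))$, and we charge it to the pair $(E,q_{e+1})$. A computation with $e=r$ costs $\Ol(s+1)$, and we charge it to $E$. Nothing is charged twice, so the total time is as stated. Finally, $e(\theta,j)=j$, so the table kept for $\theta$ at stage $j$ gives $\min(\mu(\theta_j),D_j)$.
\end{proof}

\begin{lemma}\label{two}
For $\varphi\in L^2_0$ of length $m$, the value $\mu(\varphi)$ can be found in time $\Ol(m\log^2m)$.
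\end{lemma}
\begin{proof}
We apply Lemma~\ref{rec} to the principal subformulas from the bottom up. By Lemma~\ref{size}, an ordinal $\mu(\psi)$ is below $\omega^\omega$. During the computation we store it as the non-increasing list of the exponents of its normal form. The length of this list and its entries are at most $2|\psi|$. Two lists are compared in time proportional to the shorter one, plus a constant.

Consider a principal subformula $\chi$ with a body of length $b$. Let $L$ be the total length of its light children.

We sort the values of the light children by merge sort, charging each comparison to the element that it outputs. Then we insert the value of the heavy child by comparing it with all the others. This takes time $\Ol(1+L\log m)$.

For $j<r$, let $D_j$ be one plus the leading exponent of $\mu_{j+1}$, with $D_j=1$ if $\mu_{j+1}=0$. These numbers do not decrease, and $j$ is not good if $\gamma_j\ge D_j$. Since $D_j=\Ol(|\psi_{j+1}|)$ and only one child is heavy,
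$$\sum_{j<r}\min(b,D_j)=\Ol(b+L).$$
So Lemma~\ref{batch} finds $\gamma_r$, and all those $\gamma_j$ that are less than $D_j$, in time $\Ol((b+L)\log m)$.

For $0<j<r$, the inequality $\mu_j+\omega^{\gamma_j}\le\mu_{j+1}$ holds iff $\mu_j<\mu_{j+1}$ and $\gamma_j$ is at most the entry of $\mu_{j+1}$ at the first position where the two lists differ. One of $\psi_j,\psi_{j+1}$ is light, so these tests take time $\Ol(L)$ in total. The tests for $j=0$ and $j=r$ take constant time.

We form $\mu_j+\omega^{\gamma_j}$ in place, by removing the entries less than $\gamma_j$ from the end of the list $\mu_j$ and appending $\gamma_j$. Each principal subformula appends at most one entry, so there are at most $m$ removals in the whole run.

Over all principal subformulas, $\sum b=m$ and $\sum L\le m\log m$. The bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{time}]
Let $T_n(m)=m^{n-1}(\log m)^{4-n}$. We show by induction on $n\ge2$ that $\mu$ is computable on $L^n_0$ in time $\Ol(T_n(m))$. The base is Lemma~\ref{two}. For $n\ge3$ we again apply Lemma~\ref{rec} from the bottom up, and we find the $\gamma_j$ by the algorithm for $L^{n-1}_0$.

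Only indices $j$ with $\mu_j<\mu_{j+1}$ can be good, and each principal subformula has $\Ol(m/\log m)$ of them. Indeed, there are $\Ol(\sqrt m)$ ordinals of norm at most $\frac14\log m$. A child whose value has larger norm is longer than $\frac1{4n}\log m$ by Lemma~\ref{size}, and the children are disjoint.

For $b\le m$ we have $T_{n-1}(b)/b=\Ol(T_{n-1}(m)/m)$. The lengths $b$ of the bodies add up to $m$, so all recursive calls together take time
$$\Ol\Bigl(\frac m{\log m}\sum T_{n-1}(b)\Bigr)=\Ol\Bigl(\frac m{\log m}\,T_{n-1}(m)\Bigr)=\Ol(T_n(m)).$$
The remaining work consists of $\Ol(m\log m)$ comparisons and additions of ordinals of norm $\Ol(m)$. It takes time $\Ol(m^2\log m)$, which is $\Ol(T_n(m))$.
\end{proof}

\section{Fragments $\GLP^n_0$: parallel time}
\begin{theorem}\label{nc}
For every $n$, the language $\GLP^n_0$ lies in $\textsc{NC}$.
\end{theorem}

We will evaluate a whole path of heavy children at once, by replacing ordinals with the states of an automaton of polynomial size. The \emph{initial sums} of an ordinal are the sums of the initial segments of its normal form, including $0$ and the ordinal itself.

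\begin{lemma}\label{prefix}
The least $t$ with $t+\omega^\gamma\ge\beta$ is an initial sum of $\beta$.
\end{lemma}
\begin{proof}
Clearly $t\le\beta$. If $t$ is not an initial sum, then $t=\sigma+\tau$ with $0<\tau<\omega^\delta$, where $\sigma$ and $\sigma+\omega^\delta$ are consecutive initial sums of $\beta$. From $\tau+\omega^\gamma\ge\omega^\delta$ we get $\gamma\ge\delta$. Hence $\sigma+\omega^\gamma=t+\omega^\gamma\ge\beta$, contrary to the choice of $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nc}]
We show by induction on $n$ that $\mu$ is computable on $L^n_0$ in polylogarithmic time with polynomially many processors. For $n=0$ this is the evaluation of Boolean formulas. Ordinals can be compared and sorted within these bounds. So can a sum of powers of $\omega$ be normalized: delete every term that is followed somewhere by a larger one.

Let $n\ge1$. The tree of principal subformulas splits into paths $\chi_0,\ldots,\chi_p$, where $\chi_0$ has no children and $\chi_{i-1}$ is the heavy child of $\chi_i$. Every node lies in at most $\log m$ light children. So the paths can be processed in $\Ol(\log m)$ rounds, and when we process a path the values of its light children are known.

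For each $\chi_i$, sort the light children with values other than $\infty$. Every formula $\theta_j$ that can arise in Lemma~\ref{rec} assigns $\top$ to an initial segment of these children and some value to the heavy child. We compute $\mu$ for all such formulas in parallel, by the induction hypothesis. In particular, this gives $\mu(\chi_0)$. Below, $\gamma$ ranges over the ordinals so obtained, and $\nu$ ranges over $-1$ and the ordinal values of the light children of the path.

Let $h_i(t)$ be the result of the rule of Lemma~\ref{rec} for $\chi_i$ when the heavy child is given the value $t$ and is placed last among equal values. Thus $\mu(\chi_i)=h_i(\mu(\chi_{i-1}))$. The rule consults $t$ only through the tests
$$t=\infty,\qquad t\ge\nu,\qquad t\ge\nu+\omega^\gamma,\qquad t+\omega^\gamma\ge\nu+1.$$
Their outcomes determine an \emph{action}: either return a certain constant, or return $t+\omega^\gamma$ for a certain $\gamma$.

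Let $S$ consist of $\infty$ and the initial sums of all ordinals of the forms $\nu$, $\nu+1$ and $\nu+\omega^\gamma$. It has polynomial size by Lemma~\ref{size}, and it contains $0$. Let $\lfloor t\rfloor$ be the largest element of $S$ that is at most $t$. By Lemma~\ref{prefix}, for each ordinal $\beta\in S$ the truth of $t+\omega^\gamma\ge\beta$ depends only on $\lfloor t\rfloor$. Therefore $\lfloor t\rfloor$ determines both the action of $h_i$ at $t$ and the value $\lfloor h_i(t)\rfloor$.

We tabulate the maps $s\mapsto\lfloor h_i(s)\rfloor$ on $S$ and compose them by repeated doubling. This gives all $\lfloor\mu(\chi_i)\rfloor$, and hence all actions along the path. Each $\mu(\chi_i)$ is now the last constant returned, or $\mu(\chi_0)$ if there is none, plus a known sequence of powers of $\omega$. We normalize these sums in parallel.
\end{proof}

\section{Fragments $\GLP^n_0$: lower bounds}
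\begin{theorem}\label{lower}
\begin{enumerate}
\item Let $n\ge3$ and $0<\epsilon\le1$. If $\GLP^n_0$ is decidable in time $\Ol(m^{n-1-\epsilon})$, then satisfiability of arbitrary Boolean formulas $G$ with $v$ variables is decidable in time $2^{(1-\epsilon/(n-1))v}\,|G|^{\Ol(1)}$.
\item Let $N\ge1$. If every $\GLP^n_0$ is decidable in time $\Ol(m^N)$, then every first-order property of graphs is decidable in time $\Ol(M^{2N+1})$ on graphs with $M$ vertices.
\end{enumerate}
\end{theorem}

We let each of the coordinates $\alpha_0,\ldots,\alpha_{n-2}$ store a number from $1$ to $M$. The last coordinate is spent on making room for $M$ ordinals of norm $\Ol(\log^2M)$ in each of the others. The first lemma is a form of the standard correspondence between ordinals and closed formulas \cite{Ign93,Bek05}.

\begin{lemma}\label{thr}
For $k<n$ and $\lambda<\omega_{n-k}$ one can construct, in time $\Ol(1+\|\lambda\|)$, a formula $A_k(\lambda)\in L^n_0$ that is true exactly at the points with $\alpha_k>\lambda$.
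\end{lemma}
\begin{proof}
Put $W_0=\top$ and $W_{\beta+\omega^\gamma}=\dm0W_\beta\land W_\gamma^+$, where $\omega^\gamma$ is the last term of the normal form. By induction, $|W_\lambda|=3\|\lambda\|+1$, and $W_\lambda\in L^i_0$ for $\lambda<\omega_i$. Lemma~\ref{rec} gives $\mu(W_\lambda)=\lambda$. Let $A_k(\lambda)$ be $\dm0W_\lambda$ with all indices raised by $k$, and apply (\ref{basic}).
\end{proof}

\begin{lemma}\label{red}
Let $n,M\ge2$. Let $F$ be a Boolean combination of atoms $y_k=a$, where $0\le k\le n-2$ and $1\le a\le M$. Given a sentence
$$Q_0y_0\ldots Q_{n-2}y_{n-2}\,F$$
with quantifiers $Q_k\in\{\forall,\exists\}$ over $\{1,\ldots,M\}$, one can construct in time $\Ol(|F|\log^2M)$ a formula of $L^n_0$ that is provable iff the sentence is true.
\end{lemma}
\begin{proof}
Let $d$ be least with $M<2^d$. Put $\Lambda_{n-1}=0$ and $\Lambda_k=\omega^{\Lambda_{k+1}+1+d}$ for $k\le n-2$. For $0\le a\le M$ with binary expansion $a=2^{i_1}+\ldots+2^{i_l}$, $i_1>\ldots>i_l$, put
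$$\lambda_{k,a}=\omega^{\Lambda_{k+1}+1+i_1}+\ldots+\omega^{\Lambda_{k+1}+1+i_l}.$$
Then
$$0=\lambda_{k,0}<\ldots<\lambda_{k,M}<\Lambda_k<\omega_{n-k},\qquad \ell(\lambda_{k,a})>\Lambda_{k+1}\quad(a\ge1).$$
Also $\|\Lambda_k\|\le n(d+2)$ and $\|\lambda_{k,a}\|\le d\,\|\Lambda_k\|$. Say that $\alpha_k$ \emph{stores} $a$ if $\lambda_{k,a-1}<\alpha_k\le\lambda_{k,a}$. We construct the following formulas:
\begin{itemize}
\item $\Psi_{n-1}$ is $F$ with each atom $y_k=a$ replaced by $A_k(\lambda_{k,a-1})\land\lnot A_k(\lambda_{k,a})$;
\item $C_k=A_k(0)\land\lnot A_k(\lambda_{k,M})\land A_{k+1}(\Lambda_{k+1})$, for $k\le n-2$;
\item $\Psi_k=\dm k(C_k\land\Psi_{k+1})$ if $Q_k=\exists$;
\item $\Psi_k=[k](C_k\to\Psi_{k+1})$ if $Q_k=\forall$.
\end{itemize}

\textbf{Claim.} If $\alpha_k>\Lambda_k$ and $\alpha_i$ stores $a_i$ for each $i<k$, then
$$\vec\alpha\Vdash\Psi_k\iff Q_ky_k\ldots Q_{n-2}y_{n-2}\,F(a_0,\ldots,a_{k-1},y_k,\ldots,y_{n-2}).$$

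We use downward induction on $k$. The case $k=n-1$ is immediate. Let $k\le n-2$, and let $\vec\beta$ be an $R_k$-successor of $\vec\alpha$ satisfying $C_k$. Its first $k$ coordinates are those of $\vec\alpha$, the coordinate $\beta_k$ stores some number, and $\beta_{k+1}>\Lambda_{k+1}$. So the induction hypothesis applies to $\vec\beta$. Conversely, every $a\in\{1,\ldots,M\}$ is stored in the $k$-th coordinate of such a successor, namely
$$(\alpha_0,\ldots,\alpha_{k-1},\lambda_{k,a},\Lambda_{k+1}+1,0,0,\ldots).$$
This is a point of $U$ because $\lambda_{k,a}<\alpha_k$ and $\Lambda_{k+1}+1\le\ell(\lambda_{k,a})$. The claim follows.

There are points with $\alpha_0>\Lambda_0$. So, by Fact~\ref{ign}, the formula $A_0(\Lambda_0)\to\Psi_0$ is provable iff the sentence is true. The time bound follows from Lemma~\ref{thr}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
1. Split the variables of $G$ into $n-1$ blocks of size at most $\lceil v/(n-1)\rceil$, and let $M=2^{\lceil v/(n-1)\rceil}$. Let the values of $y_k$ encode the assignments to the $k$-th block. Replace each occurrence of a variable by the disjunction of the atoms $y_k=a$ that make it true, and quantify all $y_k$ existentially. Lemma~\ref{red} gives a formula of length $\Ol(|G|Mv^2)$ that is provable iff $G$ is satisfiable. Since $n-1-\epsilon\ge1$, it is built and decided in time $\Ol((|G|Mv^2)^{n-1-\epsilon})$. This is the stated bound.

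2. Write the property in prenex form with $n-1$ quantifiers. Given a graph on $\{1,\ldots,M\}$, replace each atomic formula in $y_i,y_j$ by the disjunction of $y_i=a\land y_j=b$ over the pairs $(a,b)$ satisfying it. Lemma~\ref{red} gives a formula of $L^n_0$ of length $\Ol(M^2\log^2M)$, which is decided in time $\Ol(M^{2N+1})$.
\end{proof}

The algorithm in item 1 would beat exhaustive search exponentially on all formulas of size $2^{o(v)}$. We know of no such algorithm; see \cite{AHVW16} for the hypothesis that none exists. The Exponential Time Hypothesis has recently been reported to be false (see \cite{Fis26} for references), and we use neither it nor its strong form.

\begin{corollary}\label{conj}
Let $(\mathrm C)$ be Pakhomov's conjecture that there is no $N$ for which every $\GLP^n_0$ is decidable in time $\Ol(m^N)$.
\begin{enumerate}
\item If no single exponent suffices for all first-order properties of graphs, then $(\mathrm C)$ holds. In particular, it holds if $\textsc{W}[1]$ is not contained in nonuniform $\textsc{FPT}$.
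\item If $(\mathrm C)$ holds, then no single exponent suffices for all languages in $\textsc{NC}$.
\end{enumerate}
\end{corollary}
\begin{proof}
The assumption on $\textsc{W}[1]$ says that no single exponent suffices for detecting $k$-cliques for all fixed $k$ \cite{DF99}. Having a $k$-clique is a first-order property. So item 1 follows from Theorem~\ref{lower}. Item 2 follows from Theorem~\ref{nc}.
\end{proof}

\begin{remark}
The algorithm of \cite{Pak14} lists the truth set of a formula as a union of \emph{boxes}, that is, sets defined by confining each coordinate to an interval. For algorithms of this kind the exponent $n-1$ is optimal unconditionally. Let $F$ say that $y_0+\ldots+y_{n-2}$ is even, with $|F|=\Theta(M)$. Then $\Psi_{n-1}$ has length $m=\Ol(M\log^2M)$. Consider the points $(\lambda_{0,a_0},\ldots,\lambda_{n-2,a_{n-2}},0,\ldots)$ with $1\le a_k\le M$. A box containing two of them contains two of opposite parity. So the truth set of $\Psi_{n-1}$ requires at least $\lfloor M^{n-1}/2\rfloor=\Omega(m^{n-1}/\log^{2n-2}m)$ boxes.
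\end{remark}

\section{Positive fragments}
Call a formula \emph{positive} if it is built from $\top$ and variables by $\land$, $\lor$, diamonds and boxes. A proof system for the positive fragment of $\GL$ was recently given by Y.~Tanaka \cite{Tan26}. For $\alpha,\beta\le\omega$, let $P^\alpha_\beta$ be the set of equivalences between positive formulas with modal indices below $\alpha$ and variables $x_j$, $j<\beta$. The following was conjectured in \cite{Pak14}. The condition $\alpha\ge1$ is implicit there, since without modalities the problem is in $\textsc{coNP}$.

\begin{theorem}\label{positive}
Let $\alpha\ge1$, and let $\alpha=\omega$ or $\beta>0$. Then $\GLP$-provability for $P^\alpha_\beta$ is $\textsc{PSPACE}$-complete.
\end{theorem}

Write $\Diamond,\Box$ for $\dm0,[0]$. We use the following known results \cite{Boo93,Ign93}. A formula with these modalities only is provable in $\GLP$ iff it is provable in $\GL$, iff it is valid in all finite strict partial orders. If such a formula $\chi$ is satisfiable in one of these orders, then it is satisfiable in one of height at most $|\chi|$. Satisfiability is $\textsc{PSPACE}$-hard for formulas with one variable \cite{ChagRyb02,Svej03}.

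\begin{proof}
The upper bound is Shapirovsky's theorem \cite{Shap08}. By L\"ob's axiom, $\bot$ is equivalent to $\Diamond\top\land\Box\Diamond\top$. Pushing negations inwards, we can therefore replace every closed formula by an equivalent positive one of linear length. For $\alpha=\omega$, hardness now follows from the $\textsc{PSPACE}$-completeness of the closed fragment \cite{Pak14}.

It remains to treat $P^1_1$. Let $\chi$ be a unimodal formula in negation normal form with one variable $x$. The formula $H_h=\Diamond^h\top\land\Box^{h+1}\bot$ holds exactly at the worlds of height $h$. Put
$$O=\bigvee_{h\le|\chi|}H_{2h+1},\qquad Q=\bigvee_{h\le|\chi|}\bigl(H_{2h+1}\land\Diamond(H_{2h}\land x)\bigr),\qquad Z=x\land Q.$$
Let the translation $\xi\mapsto\xi^*$ fix $x$ and the constants, commute with $\land$ and $\lor$, and satisfy
$$(\lnot x)^*=Q,\qquad(\Diamond\xi)^*=\Diamond(O\land\xi^*),\qquad(\Box\xi)^*=\Box(\lnot O\lor\xi^*).$$
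After the closed subformulas are rewritten, $A=O\land\chi^*$ and $B=Z\lor\Diamond Z$ are positive and have polynomial length. We show that $\chi$ is satisfiable iff $A\land\lnot B$ is.

Suppose $A\land\lnot B$ holds at $w$. Keep only $w$ and those of its successors that satisfy $O$. At these worlds $Q$ implies $\lnot x$. By induction on $\xi$, if $\xi^*$ holds at one of them in the original model, then $\xi$ holds there in the restricted model. So $\chi$ is satisfiable.

Conversely, take a model $(W,R)$ of height at most $|\chi|$ in which $\chi$ holds somewhere. Order $W\times\{0,1\}$ by letting $(w,i)$ see $(u,j)$ iff $wRu$, or $w=u$ and $i>j$. If $w$ has height $h$, then $(w,i)$ has height $2h+i$. Make $x$ true at $(w,1)$ iff it is true at $w$, and at $(w,0)$ iff it is false at $w$.

Now $O$ holds exactly at the worlds $(w,1)$. The only world of height $2h$ seen by $(w,1)$ is $(w,0)$. So $Q$ holds exactly at those $(w,1)$ where $x$ is false, and $Z$ is false everywhere. By induction, $\xi^*$ holds at $(w,1)$ iff $\xi$ holds at $w$. Hence $A\land\lnot B$ is satisfiable.

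Thus $\chi$ is unsatisfiable iff $\GLP\vdash A\longleftrightarrow(A\land B)$.
\end{proof}

\section{Conclusion and perspectives}
For every $n\ge2$ the exponent of $\GLP^n_0$ is at most $n-1$. It is exactly $n-1$ unless formula satisfiability has an exponential speed-up; for $n=2$ no assumption is needed, since the input must be read.

We have not proved conjecture $(\mathrm C)$ unconditionally, nor shown it equivalent to a standard hypothesis. Corollary~\ref{conj} places it between two statements of the same form, one about first-order properties and one about $\textsc{NC}$. Closing this gap seems to require the exact parallel complexity of $\GLP^n_0$. We do not know whether even $\GLP^1_0$ is decidable in logarithmic space.

\end{document}
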